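# Avoided quantum criticality in a many-orbital Weyl semimetal: the rare-region exponent up to the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rare regions are believed to round the semimetal-to-metal transition of disordered Weyl fermions, but controlled calculations of their weight have been confined to weak disorder. We study the $N$-orbital version of the standard lattice model, which at $N=\infty$ has a sharp transition at a disorder strength $W_c$. For every $W\le W_c$ we prove that the nodal density of states in the thermodynamic limit is at least $e^{-N(S(W)+o(1))}$, where $S$ is given by an explicit variational formula. For $W<W_c$ this exponent is exact for the states that fill the finite-size gap. It does not vanish at the transition: $0<S(W_c)\le 2\log 2$. The upper bound comes from a conformal instanton with action $\frac12\log2$ per Weyl cone.

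## 1. Introduction

The density of states of a clean three-dimensional Weyl semimetal vanishes quadratically at the node. Fradkin [2] found that this zero survives weak short-range disorder in a large-$N$ treatment, and disappears at a critical disorder strength $W_c$.

Nandkishore, Huse and Sondhi [3] argued that rare wells bind power-law states and give $\log\rho(0)\sim-1/W^2$. Simulations [4], reviewed and extended by Pixley and Wilson [1], support this form and show the transition rounded into an avoided quantum critical point. Buchhold, Diehl and Altland [5] claimed that fluctuations cancel the rare-region term, which was contested in [6]. Recently Wilson [7] carried out the weak-disorder saddle-point calculation, including its one-loop prefactor, and found a nonzero result. The field is surveyed in [8].

These instanton calculations expand in small $W$, so they do not control the critical point itself. Ref. [1] notes that a microscopic theory of the avoided transition is missing; the existing description [9] is phenomenological. Rigorous lower bounds on lattice densities of states [10] do not identify the exponent.

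Here we compute the rare-region exponent all the way to $W_c$, using the number $N$ of orbitals [11,12] as the control parameter. Rare regions are expected to be suppressed at large $N$ [13], but the rate is not obvious. At an ordinary random-matrix band edge the large-deviation exponent vanishes continuously. We prove that at the Weyl transition it jumps, and that the jump is bounded by a constant fixed by the number of cones.

Several ingredients have precedents.

- Second solutions of the Dyson equation appear in large deviations of the largest eigenvalue [14]. Our problem concerns the middle of the spectrum and must be controlled uniformly in the volume.
- Section 4 uses a smoothed Kac–Rice count [15], and the stability bound in Lemma 1 is familiar from [16].
- Instantons that are constant on a sphere are known in large-$N$ vector and Gross–Neveu models [17]. Equation (15) is the imaginary-mass form of the sphere free energy in [18].

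Section 2 states the results. Sections 3 and 4 treat typical and rare configurations, and Section 5 combines them. Sections 6 and 7 concern the critical point.

## 2. Model and results

We start from the model $\sum_\mu\tau_\mu\sin k_\mu$ of [1] on $\mathbb Z^3$, where $\tau_\mu$ are Pauli matrices. The gauge transformation $i^{x_1+x_2+x_3}\tau_1^{x_1}\tau_2^{x_2}\tau_3^{x_3}$ splits it into two copies of the real symmetric nearest-neighbour matrix

$$h_{x,x+e_\mu}=\tfrac12(-1)^{x_1+\dots+x_{\mu-1}} .$$

Each copy has four Weyl cones. We place $N$ orbitals on each site and set

$$H=h\otimes1_N+V,\qquad V=\bigoplus_xV_x. \tag{1}$$

The $V_x$ are independent real symmetric matrices with density proportional to $e^{-N\operatorname{tr}V_x^2/4W^2}$. For $N=1$ this is the Gaussian model of [1], with variance $2W^2$.

On a torus of side $L\in4\mathbb N$ we impose antiperiodic boundary conditions. The clean matrix $h_L$ then has a gap of order $1/L$. The averaged density of states is

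$$\rho_{N,L}(E)=(NL^3)^{-1}\,\mathbb E\operatorname{tr}\delta(H-E).$$

It is continuous in $E$, since the multiple of the identity in $V$ is an independent Gaussian. All sites are equivalent up to gauge.

Let $G=h^{-1}$ be the Green function on $\mathbb Z^3$. It connects only opposite sublattices. The $N=\infty$ transition is at

$$W_c^{-2}=\sum_yG_{xy}^2=\int\frac{d^3k}{(2\pi)^3}\frac1{\sum_\mu\sin^2k_\mu}.$$

For a finitely supported profile $\sigma\ge0$, put $T_\sigma=\sigma^{1/2}G\sigma^{1/2}$ and

$$\mathcal F(\sigma)=\frac{\|\sigma\|_2^2}{2W^2}+\log\det(1-T_\sigma),\qquad S(W)=\frac12\inf_{\sigma\ne0}\,\sup_{s\ge0}\mathcal F(s\sigma). \tag{2}$$

We set $\mathcal F=-\infty$ when $\|T_\sigma\|\ge1$.

**Theorem 1 (thermodynamic limit).** *Let $0<W\le W_c$ and $\epsilon>0$. There are $N_0,L_0$ and $\delta_0>0$ such that*

$$\rho_{N,L}(E)\ge e^{-N(S(W)+\epsilon)}\qquad\text{for all }N\ge N_0,\ L\ge L_0,\ |E|\le\delta_0 .$$

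*The same bound holds at every disorder strength within $\delta_0$ of $W$.*

**Theorem 2 (finite-size gap).**

$$\lim_{L\to\infty}\lim_{N\to\infty}-\frac1N\log\rho_{N,L}(0)=\begin{cases}S(W),&W<W_c,\\0,&W>W_c.\end{cases}$$

**Theorem 3 (the exponent).** *$S$ is nonincreasing, $S(W)\to S(W_c)$ as $W\uparrow W_c$, and*

$$0<S(W_c)\le2\log2 .$$

*As $W\to0$, $W^2S(W)\to\frac14\inf\{\|\sigma\|_2^2:\|T_\sigma\|=1\}>0$.*

The last limit recovers the $1/W^2$ law of [1,3]. Theorems 1 and 3 give $\rho(0)\ge4^{-N(1+\epsilon)}$ in infinite volume on an $N$-independent neighbourhood of $W_c$. This covers any $O(1/N)$ shift of the perturbative critical point.

Below, $\langle X\rangle=N^{-1}\operatorname{tr}X$ for an orbital block, and $X_B$ is the restriction of $X$ to a set of sites $B$. We use the standard bound $\mathbb P(\|V_x\|>C_\kappa)\le e^{-\kappa N}$, valid for any $\kappa$.

## 3. The perturbative theory

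### 3.1 Self-consistent Born approximation

For a block matrix $X$ let $\Pi^X_{xy}=\langle X_{xy}X_{xy}^*\rangle$. The Cauchy–Schwarz inequality gives

$$\Big\|\Big(\sqrt{\Pi^X_{xy}\Pi^{X'}_{xy}}\Big)_{x,y}\Big\|\le\|\Pi^X\|^{1/2}\|\Pi^{X'}\|^{1/2}. \tag{3}$$

Let $\Lambda$ be a finite set of sites, $K$ any real symmetric matrix on $\mathbb R^\Lambda\otimes\mathbb R^N$, and $\eta>0$. Define

$$R=(K+V-i\eta)^{-1},\qquad\Sigma_x=W^2\,\mathbb E\langle R_{xx}\rangle,\qquad\Gamma=(K-i\eta-\Sigma)^{-1}.$$

**Lemma 1.** *Fix $\Lambda$ and $\eta$. The following hold as $N\to\infty$, uniformly in $K$ and in bounded $W$.*

*(a) $\|\mathbb ER-\Gamma\|\to0$, and eventually $W^2\|\Pi^\Gamma\|\le1$.*

*(b) Let $B\subset\Lambda$, and let $\bar R$ be the average of $R$ over the disorder outside $B$. Except on a set of $V_B$ of probability $e^{-cN^{3/2}}$,*

$$\bar R_B\big(1+(V_B+\Sigma_B)\Gamma_B\big)=\Gamma_B+o(1).$$

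*Proof.* Gaussian integration by parts gives

$$\mathbb E(VR)_{xy}=-W^2\,\mathbb E\big[(\langle R_{xx}\rangle+N^{-1}R_{xx})R_{xy}\big].$$

As a function of $V$ in Hilbert–Schmidt norm, $\langle R_{xx}\rangle$ is $\eta^{-2}N^{-1/2}$-Lipschitz. It therefore deviates from its mean by $t$ with probability at most $4e^{-cN^2t^2}$. Hence $\Gamma^{-1}\mathbb ER=1+O(1/N)$, and $\|\Gamma\|\le1/\eta$ gives the first claim.

Put $b=\eta+\operatorname{Im}\Sigma>0$. The identity $\operatorname{Im}\Gamma=\Gamma b\Gamma^*$ yields $W^2\Pi^\Gamma b=\operatorname{Im}\Sigma+o(1)\le b$. Since $\Pi^\Gamma$ is symmetric, Schur's test proves (a).

For (b), integrate by parts only outside $B$. Off the exceptional set, the conditional mean of $\langle R_{yy}\rangle$ is within $N^{-1/4}$ of its full mean. After transposing, $\bar R(\Gamma^{-1}+V_B+\Sigma_B)=1+o(1)$. Multiply by $\Gamma$ and restrict to $B$. ∎

### 3.2 Insensitivity to the surroundings

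The next lemma holds for arbitrary surroundings, including metallic ones.

**Lemma 2.** *Let $W\le W_c$, let $B$ be finite, and let $\delta>0$. There are a cube $\Lambda$ and $\eta_0>0$ with the following property. Suppose $|E|,\eta\le\eta_0$, and $K-(h_\Lambda-E)\otimes1_N$ is supported on the boundary sites of $\Lambda$. Then for $N\ge N_0(\eta)$ some translate $B'\subset\Lambda$ of $B$ by a vector in $2\mathbb Z^3$ satisfies*

$$|\Sigma_x|\le\delta,\qquad\langle|\Gamma_{xy}-G_{xy}|^2\rangle\le\delta^2\qquad(x,y\in B').$$

*Proof.* Take $\Lambda=[-3\ell,3\ell]^3$. Let $\chi$ be a cutoff with gradient $O(1/\ell)$, equal to $1$ on $[-\ell,\ell]^3$ and to $0$ outside $[-2\ell,2\ell]^3$. For $\beta>0$ put

$$G^\beta=(h-i\beta)^{-1},\qquad w=W^2\sum_y|G^\beta_{xy}|^2<1,\qquad t=\Sigma+E+i\eta-i\beta .$$

Sublattice symmetry gives $W^2G^\beta_{xx}=i\beta w$. Since $\chi K=\chi(h-E)$,

$$\chi\Gamma-G^\beta\chi=G^\beta t\chi\Gamma+G^\beta[h,\chi]\Gamma .$$

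Let $e_v(x)$ be the norm $\langle|\cdot|^2\rangle^{1/2}$ of the $(x,x+v)$ block of the left side. By (3) and Lemma 1(a),

$$W^2\|e_v\|_2\le\sqrt w\,\|t\chi\|_2+C\ell^{-1}\|\chi\|_2 . \tag{4}$$

The normalized trace of the diagonal block, multiplied by $W^2$, is $\chi_x\,(t_x-E-i\eta+i\beta(1-w))+o(1)$. Hence (4) with $v=0$ gives

$$(1-\sqrt w)\|t\chi\|_2\le\big(\beta(1-w)+2\eta_0+C/\ell+o(1)\big)\|\chi\|_2 .$$

Take $\ell$ large and $\eta_0$ small, depending on $\beta$. Then $\|t\chi\|_2\le3\beta\|\chi\|_2$, and (4) gives $\|e_v\|_2\le C\beta\|\chi\|_2$ for every $v$.

Averaging over the translates of $B$ inside $[-\ell,\ell]^3$, we find one on which $t$ and all the relevant $e_v$ are at most $C_B\beta$. Finally, $G^\beta_{xy}\to G_{xy}$ as $\beta\to0$. ∎

## 4. Rare resonances in a finite system

Call a real symmetric matrix $A$ on $n$ sites *admissible* if it is invertible and irreducible, connects only opposite sublattices, and satisfies $W^2\|\Pi^A\|<1$. Let $\mathcal F_A$ be the functional in (2) with $A$ in place of $G$, and set

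$$m(A)=\inf_{\sigma\ne0}\sup_s\mathcal F_A(s\sigma).$$

In this section $J=A^{-1}$, $\Pi=\Pi^A$ and $H=J\otimes1_N+V$. Vectors indexed by sites also denote diagonal matrices.

**Proposition 3.** *Let $p_N(\epsilon)$ be the probability that $H$ has an eigenvalue in $[-\epsilon,\epsilon]$. As $\epsilon\to0$, the upper and lower limits in $N$ of $-N^{-1}\log p_N(\epsilon)$ both tend to $m(A)/2$, locally uniformly in $W$.*

### 4.1 Instantons

The eigenvalues $\lambda_j$ of $T_\sigma$ come in opposite pairs, so

$$\mathcal F_A(s\sigma)=\frac{s^2\|\sigma\|_2^2}{2W^2}+\frac12\sum_j\log(1-s^2\lambda_j^2). \tag{5}$$

If $T_\sigma\ne0$, this is strictly concave in $s^2$. Its initial slope is positive because $\operatorname{tr}T_\sigma^2=(\sigma,\Pi\sigma)$. It therefore has a unique nondegenerate maximum. If $T_\sigma=0$, the supremum is infinite.

By lower semicontinuity the infimum over directions is attained. Normalize a minimizer so that its maximum is at $s=1$. Since $A_{xx}=0$,

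$$\partial_x\mathcal F_A=\frac{\sigma_x}{W^2}-(Q_\sigma)_{xx},\qquad Q_\sigma=(J-\sigma)^{-1}-A=A\sigma^{1/2}(1-T_\sigma)^{-1}\sigma^{1/2}A .$$

Minimality makes this derivative zero where $\sigma_x>0$ and nonnegative where $\sigma_x=0$. In the second case $(Q_\sigma)_{xx}=0$, so $A_{xy}\sigma_y=0$ for all $y$. Irreducibility excludes this. Thus

$$\sigma_x=W^2(J-\sigma)^{-1}_{xx},\qquad\sigma>0,\qquad\|T_\sigma\|<1. \tag{6}$$

Conversely, each solution of (6) maximizes $\mathcal F_A$ on its ray. So $m(A)$ is the least action of a solution of (6).

### 4.2 The optimal wavefunction

For a positive definite $n\times n$ matrix $Q$ with $1\le\operatorname{tr}Q\le4$, write

$$d_x=Q_{xx},\qquad c_x=(JQ)_{xx},\qquad q_x=(JQJ)_{xx},\qquad b_x=W^2d_x+\epsilon^2,$$

and define

$$I_\epsilon(Q)=\sum_x\left[\frac1{b_x}\Big(q_x-\frac{W^2c_x^2}{b_x+W^2d_x}\Big)+\log b_x-1\right]-\log\det(JQJ).$$

The function $I_0$ is invariant under rescaling $Q$, so for it the trace condition can be dropped.

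**Lemma 4.** *$\lim_{\epsilon\to0}\min I_\epsilon=\min I_0=m(A)$.*

*Proof. Compactness.* Since $c_x^2\le q_xd_x$,

$$I_\epsilon\ge\sum_x\frac{q_x}{2b_x}-\log\det(b^{-1/2}Qb^{-1/2})-C .$$

The matrix in the determinant has bounded diagonal. On a sublevel set we therefore have $Q\ge c\,b$ and $q_x\le Cb_x$. Also $q_x\ge c\sum_yJ_{xy}^2b_y$, so irreducibility makes all the $b_x$ comparable. Sublevel sets thus lie in a compact set of positive matrices independent of $\epsilon\le1$. This proves the first equality and the existence of minimizers.

*Instantons give trial matrices.* If $\sigma$ solves (6), then $Q_\sigma$ has

$$d=\sigma/W^2,\qquad c=\sigma d,\qquad q=\sigma+\sigma^2d,\qquad JQ_\sigma J=\sigma^{1/2}(1-T_\sigma)^{-1}\sigma^{1/2}.$$

Substitution gives $I_0(Q_\sigma)=\mathcal F_A(\sigma)$.

*Minimizers are instantons.* Let $Q$ minimize $I_0$, and put

$$D=\frac1{W^2d},\qquad\theta=\frac cd,\qquad u=\frac{D\theta}2,\qquad\mu=\frac{1-Dq+\theta^2/W^2}{d}.$$

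Stationarity reads

$$Q^{-1}=JDJ-uJ-Ju+\mu. \tag{7}$$

Define $Y=A([u,J]-\mu)$. By (7), also $Y=D(J-\theta)-AQ^{-1}$. Taking diagonal entries and using $A_{xx}=0$,

$$(YQ)_{xx}=0,\qquad(YQJ)_{xx}=-\mu_xd_x,\qquad r_x:=(YQY^T)_{xx}=-\big((W^{-2}-\Pi)\mu\big)_x. \tag{8}$$

The last identity uses $(AQ^{-1}A)_{xx}=D_x+(\Pi\mu)_x$ and $D(q-\theta^2d)=1-\mu d$.

Now vary $Q$ to $UQU^T$, with $U=1+\alpha(u+Y)$. Put $t=\alpha/(1+\alpha u)$. Then

$$U=(1+\alpha u)(1+tY),\qquad JU=(1+\alpha u)(J-t\mu).$$

The factors $1+\alpha u_x$ cancel from $I_0$. By (8), the remaining changes are

$$d\to d+t^2r,\qquad c\to c-2t\mu d,\qquad q\to q-2t\mu c+t^2\mu^2d,$$

and $\log\det(JQJ)$ gains $2\log\det(1-At\mu)$. The terms linear in $t$ cancel site by site. What remains is

$$I_0(UQU^T)-I_0(Q)=\alpha^2\big[(r,\mu)-(\mu,(W^{-2}-\Pi)\mu)\big]+O(\alpha^3).$$

By (8) the bracket equals $-2(\mu,(W^{-2}-\Pi)\mu)$. Since $W^{-2}-\Pi>0$, minimality forces $\mu=0$. Then $r=0$, so $Y=0$ and $[u,J]=0$. By irreducibility, $u$ is constant.

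If $u=0$, (7) gives $d=W^2\Pi d$, which is impossible. Rescaling $Q$, and conjugating by the sublattice sign if necessary, we may take $2u=1$. With $\sigma=W^2d$, (7) becomes $Q^{-1}=J\sigma^{-1}J-J>0$. Hence $\|T_\sigma\|<1$, $Q=Q_\sigma$, and $\sigma$ solves (6). ∎

### 4.3 Proof of Proposition 3

*The determinant.* Let $\Delta_\gamma=|\det(H-i\gamma)|$. We claim that

$$N^{-1}\log\Delta_\gamma=\log|\det J|+O(\gamma) \tag{9}$$

for small fixed $\gamma$ and large $N$, except with probability $e^{-c_\gamma N^2}$.

Apply Lemma 1 with $K=J\otimes1_N$ and $\eta=\gamma$. The identity $\Gamma=A+A(\Sigma+i\gamma)\Gamma$ and (3) give

$$\|\Sigma\|_2\le W\|\Pi\|^{1/2}\|\Sigma+i\gamma\|_2+o(1).$$

Thus $\Sigma=O(\gamma)$. The same identity then gives $\mathbb E\langle R_{xx}\rangle=O(\gamma)$, uniformly when $V$ is replaced by $\sqrt t\,V$ with $0\le t\le1$. Integration by parts yields

$$\frac d{dt}\,\frac1N\mathbb E\log\Delta_\gamma=-\frac{W^2}2\operatorname{Re}\sum_x\mathbb E\langle R_{xx}\rangle^2+O(1/N)=O(\gamma^2)+o(1).$$

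Integrating over $t$ and using Gaussian concentration proves (9).

*A smoothed count of zero modes.* Let $\varphi$ be the centred Gaussian density on $\mathbb R^{nN}$ with covariance $\epsilon^2/N$, and set

$$Z=\int_{1\le\|\psi\|\le2}\varphi(H\psi)\,d\psi .$$

Let $Q_{xy}=\psi_x\cdot\psi_y$. Then $\mathbb E\varphi(H\psi)$ is the density at $-J\psi$ of a Gaussian with site covariances $(b_x+W^2\psi_x\psi_x^T)/N$. Lebesgue measure pushes forward to

$$(2\pi e/N)^{nN/2}e^{o(N)}(\det Q)^{(N-n-1)/2}\,dQ .$$

Laplace's method therefore gives

$$N^{-1}\log\mathbb EZ\to-\log|\det J|-\tfrac12\min I_\epsilon. \tag{10}$$

Three deterministic bounds relate $Z$ to the spectrum.

1. Always $Z\le e^{2N\epsilon^2}/\Delta_{\epsilon^2}$. To see this, insert $e^{N\epsilon^2(4-\|\psi\|^2)/2}\ge1$ and integrate over all $\psi$.
2. If there is no eigenvalue in $[-\sqrt\epsilon,\sqrt\epsilon]$, then $Z\le(C/\epsilon)^{nN}e^{-N/2\epsilon}$.
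3. If there is an eigenvalue in $[-\epsilon^2,\epsilon^2]$, then $Z\ge c\,e^{-2N\epsilon^2}/\Delta_\gamma$ with $\gamma^2=2n\epsilon^2$.

For the third bound, restrict the component of $\psi$ along the eigenvector to $[1,\frac32]$. On the orthogonal complement replace $H^2$ by $H^2+\gamma^2$. The resulting Gaussian has mean square norm at most $\frac12$, so at least half its mass lies in the unit ball.

Bounds 1 and 2, with (9) and (10), bound $p_N(\sqrt\epsilon)$ from below. Bound 3 bounds $p_N(\epsilon^2)$ from above. By Lemma 4, both exponents tend to $m(A)/2$. All the estimates are locally uniform in $W$. ∎

## 5. Density of states

We return to the Hamiltonian (1) on the torus.

### 5.1 From resonances to level crossings

**Lemma 5.** *For each $\kappa>0$ there is a $C$ such that, for $\lambda\ge16$ and $N\ge N_0(\lambda,\kappa)$,*

$$\mathbb P\big(\|(H-E)^{-1}_{xy}\|>\lambda\big)\le e^{CN/\sqrt\lambda}\rho_{N,L}(E)+e^{-\kappa N},$$

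*uniformly in $L,E,x,y$.*

*Proof.* Discard the event that $\|V_x\|$ or $\|V_y\|$ exceeds a large constant. Put $s_0=\lambda^{-1/2}$, and choose independent uniform unit vectors $v,v'\in\mathbb R^N$.

Each has overlap at least $\sqrt{s_0}$ with any given direction with probability at least $e^{-Ns_0}$. On the event in the lemma, we therefore have $|v^T(H-E)^{-1}_{xy}v'|>1/s_0$ with conditional probability at least $e^{-2Ns_0}$.

Let $P$ project onto the span of $\delta_x\otimes v$ and $\delta_y\otimes v'$. It is block diagonal in the sites. When the last inequality holds, $H-E-sP$ is singular for some $|s|<s_0$. The eigenvalues are monotone in $s$, and the number of crossings is

$$\int_{-s_0}^{s_0}\operatorname{tr}P\,\delta(H-sP-E)\,ds .$$

Shifting $V$ by $sP$ changes its density by at most $e^{CNs_0}$ on the retained event. The expected number of crossings there is thus at most $4s_0Ne^{CNs_0}\rho_{N,L}(E)$.

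This proves the bound for almost every $E$. Continuity of $\rho_{N,L}$ and Fatou's lemma extend it to every $E$. ∎

### 5.2 Thermodynamic limit: proof of Theorem 1

Write $S=S(W)$ and take $\epsilon<\frac14$. Choose a cube $B$ of even side with $m(G_B)<2S+\epsilon$. The rows of $G$ have infinite support, so $W^2\|\Pi^{G_B}\|<1$ even at $W=W_c$. Constants $c,C$ below depend only on $B$ and $W$.

*The rare event.* For small $\delta$, a generic sublattice-preserving $\delta$-perturbation $A$ of $G_B$ is admissible. It has $m(A)<2S+\epsilon$, because $m$ is upper semicontinuous. Apply Proposition 3, and take $\xi\propto A^{-1}\psi$ for the eigenvector $\psi$ it provides. With probability at least $e^{-N(S+\epsilon)}$,

$$\|V_B\|\le C,\qquad\|(1+V_BG_B)\xi\|\le C\delta\quad\text{for some unit vector }\xi. \tag{11}$$

In particular $\|G_B\xi\|\ge c$.

*The surroundings.* Take $\Lambda$ from Lemma 2 and condition on the disorder outside it. By the Schur complement formula,

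$$\big((H-E)^{-1}\big)_\Lambda=(K+V_\Lambda)^{-1}=:R_0,$$

with $K$ as in that lemma. The translate $B'$ depends only on $K$, so (11) has the same probability on $B'$. We rename $B'$ as $B$.

Conjugating all $V_x$, $x\in B$, by one independent Haar orthogonal matrix preserves their law and rotates $\xi$. After this rotation, Lemma 2 bounds the mean of $\|(\Gamma_B-G_B)\xi\|^2$ by $C\delta^2$. So on at least half of the event (11),

$$\|(1+(V_B+\Sigma_B)\Gamma_B)\xi\|\le C\delta,\qquad\|\Gamma_B\xi\|\ge c .$$

Lemma 1(b), whose exceptional set is negligible, now gives $\|\bar R_B\|\ge c/\delta$. Since $\|R\|\le1/\eta$, it follows that $\|R_B\|\ge c/2\delta$ with conditional probability bounded below independently of $N$.

*Real energy.* We have $\|R-R_0\|\le\eta\|R_0\|^2$. Hence either $\|R_0\|\ge\eta^{-1/2}$ or $\|(R_0)_B\|\ge c/2\delta-1$.

Given $\lambda$, choose $\delta$ small, then $\Lambda$, then $\eta$ small. In either case some block of $R_0$ has norm above $\lambda$. Averaging over the outside disorder,

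$$\sum_{x,y\in\Lambda}\mathbb P\big(\|(H-E)^{-1}_{xy}\|>\lambda\big)\ge c'e^{-N(S+\epsilon)},$$

with $c'$ independent of $N$, $L$ and $E$. Lemma 5, with $\kappa=S+1$ and $\lambda$ large, gives $\rho_{N,L}(E)\ge e^{-N(S+2\epsilon)}$.

The disorder strength entered only through the strict inequalities $w<1$, $W^2\|\Pi^A\|<1$ and $m(A)<2S+\epsilon$, and through locally uniform estimates. The bound therefore holds in a neighbourhood of $W$. ∎

### 5.3 The finite-size gap: proof of Theorem 2

Let $G_L=h_L^{-1}$. Convergence of Riemann sums gives $(G_L)_{xy}\to G_{xy}$ and $\sum_y(G_L)_{xy}^2\to W_c^{-2}$. For $W<W_c$ and large $L$, the matrix $G_L$ is therefore admissible.

*Fixed $L$.* The multiple of the identity in $V$ is Gaussian with standard deviation of order $1/N$. Integrating over it gives

$$\rho_{N,L}(0)\le CN\big(p_N(2\epsilon)+e^{-c\epsilon^2N^2}\big).$$

Lemma 5 gives the converse bound, since an eigenvalue in $[-\epsilon,\epsilon]$ makes some block of $H^{-1}$ at least $1/(L^3\epsilon)$. By Proposition 3, the inner limit is $m(G_L)/2$. Theorem 1 then gives $\limsup_Lm(G_L)\le2S$.

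*Large $L$.* Let $\sigma$ be a minimizing instanton for $G_L$, and put $T=T_\sigma$. Stationarity of (5) at $s=1$ gives

$$m(G_L)=\frac12\sum_j\Big[\frac{\lambda_j^2}{1-\lambda_j^2}+\log(1-\lambda_j^2)\Big],\qquad\big(\sigma,(W^{-2}-\Pi^{G_L})\sigma\big)=\sum_j\frac{\lambda_j^4}{1-\lambda_j^2}.$$

The first identity gives $\|T\|\le1-c$ and $\operatorname{tr}T^4\le C$. The second gives $\|\sigma\|_2\le C$. Since $\operatorname{tr}T^4\le C\|T\|^2\|\sigma\|_2^2$, it also gives $\|T\|\ge c$. These bounds are uniform in $L$.

Open the torus by setting $\sigma=0$ on three slabs of width $r$, chosen to carry at most a fraction $Cr/L$ of $\|\sigma\|_2^2$. Gauge the boundary twists into these slabs. The result is a profile $\sigma'$ on $\mathbb Z^3$.

For symmetric $X$,

$$\|\sigma_1^{1/2}X\sigma_2^{1/2}\|_{\rm HS}^2\le\|\sigma_1\|_2\|\sigma_2\|_2\sup_x\sum_yX_{xy}^2 .$$

Treat the entries with $|x-y|\le r$ and $|x-y|>r$ separately. This shows $\|T-T_{\sigma'}\|_{\rm HS}\to0$ as $L\to\infty$ and then $r\to\infty$.

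Consequently $\mathcal F(s\sigma')$ has value $m(G_L)+o(1)$ and slope $o(1)$ at $s=1$. It is concave in $s^2$ and finite only for $s\le C$. Hence $2S\le m(G_L)+o(1)$.

*The case $W>W_c$.* Take $K=h_L\otimes1_N$ in Lemma 1. Translation and sublattice symmetry give $\Sigma_x+i\eta=i\beta$ for all $x$. The stability bound becomes $W^2(h_L^2+\beta^2)^{-1}_{xx}\le1$. For large $L$ this forces $\beta\ge c>0$, independently of $\eta$.

Since $\operatorname{Im}\langle R_{xx}\rangle\le\eta\|H^{-1}\|^2$, concentration gives $\|H^{-1}\|\ge c\eta^{-1/2}$ with probability tending to one. As $\eta$ is arbitrary, Lemma 5 yields $\rho_{N,L}(0)\ge e^{-o(N)}$. Also $\rho_{N,L}(0)\le CN$. ∎

## 6. The avoided transition: proof of Theorem 3

Monotonicity follows from (2). As an infimum of continuous functions, $S$ is upper semicontinuous, and this gives the limit at $W_c$.

For the weak-disorder limit, normalize $\|T_\sigma\|=1$, which implies $\|\sigma\|_2\ge W_c$. The logarithmic term in (5) is nonpositive. At $s=1-\delta$ it is at least $-C_\delta\|\sigma\|_2^2$. Letting $W\to0$ and then $\delta\to0$ gives the stated limit.

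Now set $W=W_c$. Expanding the determinant,

$$\mathcal F(\sigma)=\frac12\mathcal Q(\sigma)-\sum_{j\ge2}\frac{\operatorname{tr}T_\sigma^{2j}}{2j},\qquad\mathcal Q(\sigma)=\frac12\sum_{x,y}G_{xy}^2(\sigma_x-\sigma_y)^2. \tag{12}$$

Expanding the symbol about its eight nodes, the Green function of the spinor model is

$$\sum_{\mathbf K\in\{0,\pi\}^3}e^{i\mathbf K\cdot x}\,\frac{i\sum_\mu\cos K_\mu\,\tau_\mu x_\mu}{4\pi|x|^3}+O(|x|^{-3}). \tag{13}$$

Thus $|G_{xy}|\le C[x-y]^{-2}$, where $[x]=1+|x|$. The average of $G_{0x}^2$ over parities is asymptotically $1/(2\pi^2|x|^4)$. The Fourier symbol of $\mathcal Q$ is therefore

$$\sum_xG_{0x}^2(1-\cos p\cdot x)=\tfrac12|p|(1+o(1))\qquad(p\to0).$$

It is positive for $p\ne0$, because the nearest-neighbour entries of $G$ are $\pm\frac13$.

### 6.1 The barrier survives at criticality

The symbol is at least $c|p|$. The Hardy–Littlewood–Sobolev (HLS) inequality therefore gives $\mathcal Q(\sigma)\ge c\|\sigma\|_3^2$.

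For the quartic term use

$$[x-y]^{-2}[y-z]^{-2}\le C[x-z]^{-5/4}\big([x-y]^{-11/4}+[y-z]^{-11/4}\big).$$

With $\phi=[\,\cdot\,]^{-11/4}*\sigma$, HLS gives $\|\phi\|_4\le C\|\sigma\|_3$. Applying HLS again,

$$\operatorname{tr}T_\sigma^4\le C\sum_{x,z}\sigma_x\phi_x^2\,[x-z]^{-5/2}\sigma_z\le C\|\sigma\phi^2\|_{6/5}\|\sigma\|_3\le C\|\sigma\|_3^4. \tag{14}$$

When $\|\sigma\|_3=t$ is small, (12) now gives $\mathcal F(\sigma)\ge ct^2-Ct^4$. Every ray crosses this sphere, so $S(W_c)>0$.

### 6.2 The conformal instanton

For smooth compactly supported $f\ge0$, take $\sigma_x=\ell^{-1}f(x/\ell)$. Put $\mathcal T_f=f^{1/2}(\tau\cdot p)^{-1}f^{1/2}$ on $\mathbb R^3$. As $\ell\to\infty$,

$$\mathcal Q(\sigma)\to\tfrac12(f,|p|f),\qquad\operatorname{tr}T_\sigma^{2j}\to4\operatorname{tr}\mathcal T_f^{2j}\quad(j\ge2).$$

For the second limit, insert (13) in the cyclic sum. The phases average to zero unless all the nodes agree. The eight nodes contribute equally, and $h$ is half of the spinor model. Dominated convergence applies because the proof of (14) also works on $\mathbb R^3$. It places the kernel $f(x)^{1/2}|x-y|^{-2}f(y)^{1/2}$ in the fourth Schatten class, with norm at most $C\|f\|_3$.

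The limiting action per cone is thus

$$\Phi(f)=\frac1{16}(f,|p|f)-\sum_{j\ge2}\frac{\operatorname{tr}\mathcal T_f^{2j}}{2j}.$$

Truncating the series in (12) bounds $\mathcal F(s\sigma)$ above by a polynomial in $s$, whose maximum is continuous in its coefficients. Let $\ell\to\infty$. Then let $f$ tend to

$$f_*(x)=\frac2{1+|x|^2}$$

in $H^{1/2}\subset L^3$, and finally remove the truncation. This gives $S(W_c)\le2\sup_s\Phi(sf_*)$.

The metric $f_*^2dx^2$ is that of the unit three-sphere. By conformal covariance, $\mathcal T_{f_*}$ is the inverse of its Dirac operator. That operator has eigenvalues $\pm a$ with $a=\frac32,\frac52,\dots$, each of multiplicity $a^2-\frac14$ [19]. Also $|p|f_*=f_*^2$, so $(f_*,|p|f_*)=2\pi^2$. For $s<\frac32$,

$$\Phi(sf_*)=\frac{\pi^2s^2}8+\sum_a\Big(a^2-\frac14\Big)\Big[\log\Big(1-\frac{s^2}{a^2}\Big)+\frac{s^2}{a^2}\Big].$$

Differentiate and use $\sum_{a=1/2,3/2,\dots}(a^2-s^2)^{-1}=\pi\tan(\pi s)/2s$:

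$$\frac d{ds}\Phi(sf_*)=-\pi\Big(s^2-\frac14\Big)\tan\pi s. \tag{15}$$

This is positive on $(0,1)$ and negative on $(1,\frac32)$. With $v=s-\frac12$, the maximum is

$$\Phi(f_*)=\int_{-1/2}^{1/2}\pi(v^2+v)\cot\pi v\,dv=\log2 .$$

Hence $S(W_c)\le2\log2$. ∎

## 7. Weyl cones in the continuum

No other smooth continuum instanton improves this constant. The result below is not used in Theorems 1–3.

**Proposition 6.** *Let $f/f_*$ be smooth and positive on $S^3$, with $\|\mathcal T_f\|<1$. If $f$ is a critical point of $\Phi$, then $\Phi(f)\ge\log2$. The profile $f_*$ is a critical point.*

*Proof.* Let $\mathcal D$ and $\mathrm{Sc}$ be the Dirac operator and scalar curvature of the metric $f^2dx^2$. Then $\mathcal T_f\cong\mathcal D^{-1}$.

We use the Kontsevich–Vishik trace $\operatorname{TR}$ [20]. In odd dimensions it is defined on the algebra generated by differential operators and inverses of elliptic ones. It extends the ordinary trace and equals the integral of the finite part of the kernel on the diagonal. For Laplace-type operators $P>0$, it satisfies $\delta\log\det_\zeta P=\operatorname{TR}(P^{-1}\delta P)$.

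For a scalar function $\phi$, the explicit kernel gives $\operatorname{TR}(\phi\mathcal D^{-2})=-\frac18(\phi f,|p|f)$. Under $\delta f=\phi f$ we therefore have

$$\delta\Phi=-\operatorname{TR}\big(\phi(\mathcal D^2-1)^{-1}\big). \tag{16}$$

For $f_*$ the density in (16) is constant by symmetry, and it vanishes by (15). So $f_*$ is critical.

Put $P_\pm=\mathcal D^2\mp\mathcal D>0$. Comparing $s$-derivatives along $sf$ and $\mathcal D^2\mp s\mathcal D$ gives

$$\Phi(f)=\tfrac12\sum_\pm\log\det{}_\zeta P_\pm-\log\det{}_\zeta\mathcal D^2 .$$

Introduce the metric connections $\nabla^\pm_X=\nabla_X\pm\frac12X\cdot$, where the dot is Clifford multiplication, and let $\phi=\frac34-\frac18\mathrm{Sc}$. The Lichnerowicz formula gives

$$P_\pm+\phi=(\nabla^\pm)^*\nabla^\pm+\tfrac18\mathrm{Sc}.$$

By the diamagnetic inequality [21], the heat trace of this operator is at most twice that of the conformal Laplacian $-\Delta+\frac18\mathrm{Sc}>0$. The first two heat coefficients agree. Integrating the difference against $dt/t$,

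$$\log\det{}_\zeta(P_\pm+\phi)\ge2\log\det{}_\zeta(-\Delta+\tfrac18\mathrm{Sc}).$$

The function $\sum_\pm\log\det_\zeta(P_\pm+t\phi)$ is concave on $0\le t\le1$. Its derivative at $0$ is $2\operatorname{TR}(\phi(\mathcal D^2-1)^{-1})$, which vanishes by (16). Hence

$$\Phi(f)\ge2\log\det{}_\zeta(-\Delta+\tfrac18\mathrm{Sc})-\log\det{}_\zeta\mathcal D^2 .$$

Both determinants on the right are conformally invariant in odd dimensions [22]. On the round sphere $\phi=0$ and both connections are trivial, so equality holds there. The right side is therefore $\Phi(f_*)=\log2$. ∎

## 8. Discussion

The large-$N$ limit gives a controlled description of the avoided transition. As $W$ increases, the exponent $S(W)$ decreases from the weak-disorder instanton action to a strictly positive value at $W_c$, and then drops to zero. At criticality the nodal density of states is at least $2^{-1/2}$ per Weyl cone, to exponential accuracy. This floor exceeds the $N=\infty$ critical law $\rho\propto|E|^{1/2}$ for $|E|\lesssim16^{-N}$, which limits the range of critical scaling.

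Three questions remain open here.

- The lower bound on $\rho$ is uniform in the volume, but the matching upper bound is proved only with $N\to\infty$ taken first.
- We have not shown that $S(W_c)$ equals $2\log2$. Proposition 6 excludes cheaper smooth continuum instantons, but not instantons of lattice size.
- The results are asymptotic in $N$. They give no quantitative bound at $N=1$ and do not address transport.
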